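\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A greedy proof of Sudakov's theorem on graph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(G)$ is the least $N$ for which the edges of $K_N$ cannot be colored red and blue
without creating a monochromatic copy of $G$. Erd\H{o}s conjectured, and Sudakov proved, that
$r(G)\leq 2^{c\sqrt m}$ whenever $G$ has $m$ edges and no isolated vertices. Sudakov's proof gives $c=250$,
and a recent shorter proof by Dragani\'c and Sudakov gives $c=32$.

Building on the clique-counting idea of the second proof, we give a simpler argument, which consists of one greedy
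embedding and a direct count. It gives $c=16$.
\end{abstract}

\section{Introduction}
Ramsey's theorem \cite{R} says that, for every graph $G$, each red-blue coloring of the edges of a large enough
complete graph $K_N$ has a copy of $G$ in one color. The least such $N$ is the {\it Ramsey number} $r(G)$, and much of
graph Ramsey theory asks which features of $G$ govern its size. For complete graphs the growth is exponential.
Erd\H{o}s \cite{E47} showed that $r(K_t)>2^{t/2}$ for $t\geq 3$, and Erd\H{o}s and Szekeres \cite{ES} showed that
\begin{equation}\label{es}
r(K_t)\leq \binom{2t-2}{t-1}\leq 4^{t-1}.
\end{equation}
At the other extreme, Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that for graphs of bounded
degree $r(G)$ is linear in the number of vertices.

Suppose now that only the number $m$ of edges is prescribed, and that $G$ has no isolated vertices.
Erd\H{o}s and Graham \cite{EG} conjectured that for $m=\binom s2$ the worst case is $K_s$. Erd\H{o}s \cite{E84} later
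asked for the weaker bound $r(G)\leq 2^{O(\sqrt m)}$. Alon, Krivelevich and Sudakov \cite{AKS} obtained it for
bipartite graphs, and came within a factor $\log m$ in the exponent in general. Sudakov \cite{S} then proved that
$r(G)\leq 2^{250\sqrt m}$. His proof repeatedly enlarges a monochromatic clique with a large common neighborhood.
Each step combines the embedding and sparse-subset lemmas of Graham, R\"odl and Ruci\'nski \cite{GRR} with an
extension of a theorem of Erd\H{o}s and Szemer\'edi \cite{ESz}.

The simplest earlier proof that we know of is due to Dragani\'c and Sudakov \cite{DS}. They showed that a graph with
many cliques of order $4\Delta$ contains every not too large graph of maximum degree $\Delta$. Among other things, they
deduced that $r(G)\leq 2^{32\sqrt m}$, with a similar bound for any number of colors. In this note we simplify their
approach and prove the following form of Sudakov's theorem.

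\begin{theorem}\label{main}
Every graph $G$ with $m\geq 1$ edges and no isolated vertices satisfies $r(G)\leq 2^{16\sqrt m}$.
\end{theorem}
By the lower bound for complete graphs, only the constant $16$ can be improved.

The strategy comes from \cite{DS}. One fixes an ordered clique, tries to embed $G$ along the nested common
neighborhoods of its vertices, and shows that the attempt can fail for only a few cliques. To carry this out,
Dragani\'c and Sudakov embed in each round a maximal independent set of vertices with many candidate images.
They define bad tuples through the candidate sets of their initial segments, and find a clique with few bad tuples.
They then choose every image so that the list of embedded neighbors of each remaining vertex has few bad completions.
A further averaging argument supplies a separate clique for the vertices of large degree.

Our proof needs none of these devices, for three reasons. First, we embed vertices arbitrarily until no more
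fit. A failure is then witnessed by a single small set, through its intersections with the nested neighborhoods.
Second, the clique which guides the embedding can itself receive the vertices of large degree, one in each stage.
(Placing these vertices on a monochromatic clique goes back to \cite{AKS}.) Third, a loss polynomial in $m$ is
harmless here. We can therefore sum over all possible witnesses, much as in the basic form of dependent random choice
\cite{FS}, and the embedding never has to avoid them.

Section 2 bounds the number of cliques in a graph with no copy of $G$. Section 3 deduces Theorem \ref{main}, and
Section 4 records some variations. The only earlier result used in proving the theorem is (\ref{es}).
Copies of a graph need not be induced, and no vertex is adjacent to itself.

\section{Cliques and blocking sets}
In this section $G$ is a graph with $n$ vertices and $m$ edges, $H$ is a graph with $N$ vertices, and $t$ is a positive
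integer. An {\em ordered $t$-clique} of $H$ is a sequence $W=(w_1,\ldots,w_t)$ of pairwise adjacent vertices.
Given $W$, put $U_1=V(H)$ and let $U_{i+1}$ be the set of neighbors of $w_i$ in $U_i$. Thus
$U_1\supseteq\cdots\supseteq U_{t+1}$ and $w_i\in U_i$.

\begin{definition}
For $Y\subseteq V(H)$, let $C_i$ be the set of vertices of $U_i$ which are adjacent to every vertex of $Y\cap U_i$.
We say that $Y$ {\em blocks} $W$ if $|C_i|<n$ for all $1\leq i\leq t$.
\end{definition}

A failed greedy embedding of $G$ produces a small blocking set.

\begin{lemma}\label{greedy}
If $H$ has no copy of $G$, then every ordered $t$-clique of $H$ is blocked by a set of size at most $2m/t$.
\end{lemma}
\begin{proof}
We map vertices of $G$ one at a time to distinct vertices of $H$, so that adjacent vertices receive adjacent images.
Since $H$ has no copy of $G$, some vertex always remains unembedded. We work in stages $i=t,t-1,\ldots,1$, and in
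stage $i$ we use only images in $U_i$. When stage $i$ begins, all earlier images lie in $U_{i+1}$ and so are adjacent
to $w_i$. Hence any unembedded vertex may be mapped to $w_i$. Do this for one whose degree in $G$ is largest, and then
embed further vertices into $U_i$ for as long as possible.

Let $v$ be a vertex which is never embedded, and let $Y$ be the set of images of its embedded neighbors at the end of the process.
Each of the $t$ vertices mapped to $w_1,\ldots,w_t$ has degree at least $\deg(v)$, so $|Y|\leq\deg(v)\leq 2m/t$.
At the end of stage $i$, the neighbors of $v$ embedded so far have their images in $Y\cap U_i$. Thus $v$ could have
been mapped to any unused vertex of $C_i$. It was not, so all of $C_i$ was already used, and $|C_i|<n$.
\end{proof}

On the other hand, a small set blocks few cliques. The next lemma is our counterpart of \cite[Lemma 2.2]{DS}.

\begin{lemma}\label{count}
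A set $Y\subseteq V(H)$ blocks at most $n^tN^{|Y|}$ ordered $t$-cliques.
\end{lemma}
\begin{proof}
Fix an ordering of $V(H)$, and suppose that $Y$ blocks $W$. If $w_i\in C_i$, let $a_i\in\{1,\ldots,n-1\}$ be its
position in $C_i$. Otherwise put $a_i=0$. In the latter case some vertex of $Y\cap U_i$ is not adjacent to $w_i$, so
$Y$ meets $U_i\setminus U_{i+1}$. These differences are disjoint, so at most $|Y|$ of the $a_i$ are zero.

The set $C_i$ depends only on $Y$ and $w_1,\ldots,w_{i-1}$. We can therefore recover $w_1,\ldots,w_t$ in turn from
the sequence $(a_1,\ldots,a_t)$ and the list of those $w_i$ for which $a_i=0$. There are at most $n^t$ sequences, and
for each of them at most $N^{|Y|}$ lists.
\end{proof}

\begin{corollary}\label{few}
If $H$ has no copy of $G$ and $t\geq 3$, then $H$ has fewer than $\frac12 n^tN^{4m/t}$ copies of $K_t$.
\end{corollary}
\begin{proof}
By the two lemmas, the number of ordered $t$-cliques is at most
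$$\sum_{0\leq j\leq 2m/t}\binom Nj n^tN^j\leq n^tN^{4m/t}\sum_{j\geq 0}\frac1{j!}<3n^tN^{4m/t}.$$
Each copy of $K_t$ is counted $t!\geq 6$ times.
\end{proof}

\section{Proof of the main result}
It remains to compare Corollary \ref{few} with the standard lower bound on the number of monochromatic cliques in
a coloring.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $G$ have $n$ vertices, and put
$$t=\lceil 3\sqrt m\,\rceil,\qquad R=r(K_t),\qquad N=(nR)^2.$$
Consider a red-blue coloring of the edges of $K_N$. Every set of $R$ vertices contains a monochromatic $K_t$, and
each $K_t$ lies in $\binom{N-t}{R-t}$ such sets. So the number of monochromatic copies of $K_t$ is at least
$$\binom NR\Big/\binom{N-t}{R-t}=\binom Nt\Big/\binom Rt\geq (N/R)^t=n^tN^{t/2}\geq n^tN^{4m/t},$$
where the last step uses $t^2\geq 8m$. At least half of these copies have the same color, and by Corollary \ref{few}
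that color contains $G$. Hence $r(G)\leq (nR)^2$. Since $G$ has no isolated vertices, $n\leq 2m\leq 2^{2\sqrt m}$.
By (\ref{es}), $R\leq 2^{6\sqrt m}$. Therefore $r(G)\leq 2^{16\sqrt m}$.
\hfill$\Box$

\section{Concluding remarks}
The inequality $r(G)\leq n^2r(K_t)^2$ used only that $t^2\geq 8m$. In the setting of the Erd\H{o}s--Graham conjecture,
where $m=\binom s2$, it gives $r(G)\leq n^2r(K_{2s-1})^2$. For large $m$ a slightly better exponent comes from
$t=\lceil\sqrt{12m}\,\rceil$, $R=r(K_t)$ and $N=\lceil (nR)^{3/2}\rceil$. Then $(N/R)^t\geq n^tN^{t/3}\geq n^tN^{4m/t}$,
and so $r(G)\leq 2^{(6\sqrt3+o(1))\sqrt m}$, where $6\sqrt 3<10.4$.

Like the proof in \cite{DS}, ours applies to the $k$-color Ramsey number $r_k(G)$ for every $k\geq 3$. Take
$t=\lceil 3\sqrt m\,\rceil$, $R=r_k(K_t)$ and $N=k(nR)^2$. Some color has at least $(N/R)^t/k\geq n^tN^{t/2}$ copies of
$K_t$, and so contains $G$. The Erd\H{o}s--Szekeres bound $r_k(K_t)\leq k^{k(t-1)}$ and the inequality
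$kn^2\leq k^{4\sqrt m}$ now give $r_k(G)\leq k^{8k\sqrt m}$. The bound in \cite{DS} is $k^{16k\sqrt m}$.

Finally, the simplification has a cost for graphs of bounded degree. If $G$ has maximum degree $\Delta$, then the set
$Y$ in the proof of Lemma \ref{greedy} has size at most $\Delta$, and taking $t=4\Delta$ gives
$r(G)\leq n^2r(K_{4\Delta})^2$. Dragani\'c and Sudakov obtain $2n$ in place of $n^2$ through their more careful choice
of images. Our argument does not recover this linear dependence on $n$, which Erd\H{o}s' conjecture does not require.

\end{document}
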